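\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{First-Order Transition of the Quantum Ising Chain\\ with Multispin Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transverse-field Ising chain in which every $m$ consecutive spins interact through their product. The model is self-dual, and it has been predicted since the 1980s that its ground-state transition becomes discontinuous once $m$ exceeds a finite threshold. We prove this prediction. For all sufficiently large $m$ the transverse magnetization jumps at the self-dual point, and the size of the jump tends to one as $m\to\infty$. We also show that the spectral gap in the symmetric sector is exponentially small in the length of the chain at this point. The proof combines duality with a Peierls argument for trajectories of independent spin flips. Its main input is a deterministic bound on weighted row sums of the Hamiltonian.
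\end{abstract}

\section{Introduction}

Kramers--Wannier duality locates a phase transition, but it does not determine its order. The transverse-field Ising chain has a continuous transition at its self-dual point \cite{Pf70}. In the planar Potts model and the quantum Potts chain, the transition is discontinuous if the spins take sufficiently many values \cite{KS82,LMR86,DGHMT,DLM18}.

In 1982, Turban \cite{Tu82} and Penson, Jullien and Pfeuty \cite{PJP82} introduced a family of self-dual chains in which the spins keep two values, but interact in groups of $m$. Finite-size scaling, mean-field theory and series expansions led to the prediction that their transition is of first order above a critical value of $m$ \cite{PJP82,MSV84,IKSS86}. To our knowledge, the order of the transition has not been established for any $m\geq3$. In this paper we prove that it is of first order for all large $m$.

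\subsection{The multispin chain}

Let $X_i,Z_i$ denote the Pauli matrices at the sites of the ring $\mathbb Z_N$, with $N>m$. For $J,h>0$ the Hamiltonian is
\begin{equation}
H_N(J,h):=-J\sum_{i\in\mathbb Z_N}a_i-h\sum_{i\in\mathbb Z_N}X_i,\qquad a_i:=Z_iZ_{i+1}\cdots Z_{i+m-1}.
\end{equation}
We work in the eigenbasis $|\sigma\rangle$, $\sigma\in\{-1,1\}^N$, of the $Z_i$, and identify $a_i$ with the function $\sigma_i\cdots\sigma_{i+m-1}$. The transverse field alone has the flat vector
\[
|+\rangle:=2^{-N/2}\sum_\sigma|\sigma\rangle
\]
as its ground state. The interaction alone is minimized by the configurations with $a_i=1$ for all $i$. These are $m$-periodic, and there are $2^{m-1}$ of them if $m$ divides $N$.

By the Perron--Frobenius theorem, $H_N(J,h)$ has a unique ground state, whose components are positive. We write $\langle\cdot\rangle_{N,J,h}$ for its expectation values. Both the ground state and $|+\rangle$ belong to the \emph{symmetric sector}. This is the space of vectors fixed by the translations and by all products of the $X_i$ that commute with $H_N$.

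\subsection{Ground-state energy and duality}

The quantity
\begin{equation}
e_N(J,h):=-\frac1N\min\operatorname{spec}H_N(J,h)
\end{equation}
is convex and homogeneous of degree one, and $e_N\geq\max\{J,h\}$. Its derivatives are the interaction energy and the transverse magnetization,
\begin{equation}\label{eq:HF}
\partial_Je_N=\langle a_0\rangle_{N,J,h},\qquad \partial_he_N=\langle X_0\rangle_{N,J,h}.
\end{equation}
The limit $e:=\lim_{N\to\infty}e_N$ exists by the usual subadditivity argument. A first-order transition is a point at which $e$ is not differentiable. Self-duality \cite{Tu82,PJP82} is the identity
\begin{equation}\label{eq:dual}
e_N(J,h)=e_N(h,J),
\end{equation}
whose proof is recalled in Lemma~\ref{lem:dual}.

\subsection{First-order transition for large $m$}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eta\in(0,\frac12)$ there is $m_0$ such that for all $m\geq m_0$ the one-sided derivatives of $e$ at the self-dual point satisfy
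\begin{equation}\label{eq:main}
\partial_J^-e(1,1)\leq\eta,\qquad \partial_J^+e(1,1)\geq1-\eta .
\end{equation}
Moreover, for all $J<h$,
\begin{equation}\label{eq:main2}
\limsup_{N\to\infty}\,\langle a_0\rangle_{N,J,h}\leq\eta,\qquad \liminf_{N\to\infty}\,\langle X_0\rangle_{N,J,h}\geq1-\eta,
\end{equation}
and for all $J>h$ the same holds with $a_0$ and $X_0$ interchanged.
\end{theorem}

In finite volume, the transition is accompanied by an exponentially narrow avoided crossing.

\begin{theorem}\label{thm:gap}
There are $c>0$ and $m_0$ such that for all $m\geq m_0$ and all sufficiently large multiples $N$ of $m$, the two lowest eigenvalues of $H_N(1,1)$ in the symmetric sector differ by at most $e^{-cN}$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. We add some comments.

Letting first $N\to\infty$ and then $J\to h$ from either side, along subsequences, produces two distinct translation-invariant ground states of the infinite chain at $J=h$. In neither of them do $a_0$ and $X_0$ have the same expectation. Duality is therefore spontaneously broken. For spin-$\frac12$ systems this phenomenon is known at frustration-free points, which are reached by adding further terms to the Hamiltonian. This was done by O'Brien and Fendley \cite{OF18} for $m=2$, and by Gorantla and Huang \cite{GH25} for general parity-check interactions. The ground states of those models are explicit, whereas Theorem~\ref{thm:main} concerns the undeformed chain.

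The restriction to the symmetric sector in Theorem~\ref{thm:gap} discards the near-degeneracies caused by the $2^{m-1}$ classical ground states. It is also the sector in which adiabatic evolution from $|+\rangle$ takes place.

Our value of $m_0$ is very large, and we do not identify the critical $m$. The series expansions of \cite{IKSS86} indicate a first-order transition for all $m\geq4$. The more recent work \cite{USNSS} supports four-state Potts criticality for $m=3$, and describes the case $m=4$ as unclear. These small values remain open. We also do not exclude further, weak singularities of $e$ at $J\neq h$.

As $m\to\infty$, Theorem~\ref{thm:main} gives $e(J,h)\to\max\{J,h\}$. The same competition between a purely classical and a purely paramagnetic energy governs the Quantum Random Energy Model \cite{MW20}. For a chain with fixed $m$, however, no approximation of the energy suffices to prove a kink. One has to control the interfaces between the two phases. As in the theory of Kac potentials \cite{LMP99}, we coarse-grain on the scale of the interaction range. As in the treatment of the Potts model in \cite{LMR86}, duality serves to compare the two sides of a contour. The main difficulty is to show that an interface has a cost of order $m$. Unlike for a Kac potential, a single spin flip changes the energy by as much as $2m$.

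\section{Proof of the main results}\label{sec:proof}

\subsection{Trajectories and duality}

Let $\mathbb P$ be the law of the stationary process $(\sigma(t))_{t\in\mathbb R}$ in which the $N$ spins flip independently at rate one, and let $\E$ be its expectation. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
\E\exp\Big(J\int_0^T\sum_ia_i(\sigma(t))\,dt\Big)=e^{-NT}\langle+|e^{-TH_N(J,1)}|+\rangle .
\end{equation}
For $N=mM$ we divide the ring into the blocks $I_x:=\{xm+1,\dots,xm+m\}$, $x\in\mathbb Z_M$. A \emph{cell} is a point $z=(x,n)$ of the cylinder $\mathbb Z_M\times\mathbb Z$, identified with $I_x\times[n,n+1)$. Its left neighbor is $z^-:=(x-1,n)$. For a finite set $\cU$ of cells we put
\[
\int_{\cU}a:=\sum_{(x,n)\in\cU}\ \sum_{i\in I_x}\int_n^{n+1}a_i(\sigma(t))\,dt,\qquad \cZ(\cU):=\E\exp\Big(\int_{\cU}a\Big).
\]
Let $\nu_{\cU}:=\sum_{k\geq0}\mathrm{Leb}^{\otimes k}/k!$ be the unnormalized Poisson measure on finite sets of space-time points in $\cU$. Under $\mathbb P$, the set of flips in $\cU$ has the law $e^{-m|\cU|}\nu_{\cU}$.

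The next lemma collects what we need from duality and from the Griffiths inequalities \cite{Gi70}.

\begin{lemma}\label{lem:dual}
The identity \eqref{eq:dual} holds for all $N>m$. Moreover, for $N=mM$:
\begin{enumerate}
\item $\cZ(\cU)\geq1$, and $\cZ(\cU\cup\cU')\geq\cZ(\cU)\cZ(\cU')$ for disjoint $\cU,\cU'$.
\item Let $\cV$ be a finite set that contains $z$ and $z^-$ for all $z\in\cU$. Fix arbitrary trajectories outside $\cU$, including the values with which the spins enter and leave $\cU$. Then
\begin{equation}\label{eq:wired}
\int\exp\Big(\int_{\cV}(a-1)\Big)\,d\nu_{\cU}\leq\cZ(\cU),
\end{equation}
where the outer integral extends over the sets of flips compatible with these values.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a finite set $\pi$ of space-time points, let $\tau_i(t):=(-1)^{|\{s\leq t\,:\,(i,s)\in\pi\}|}$. Consider the product of the $a_i(\sigma(s))$ over $(i,s)\in\pi$. The spin $k$ has occurred in it an odd number of times up to time $t$ precisely if $a_{k-m+1}(\tau(t))=-1$. Since $\E[\sigma_k(s)\sigma_k(t)]=e^{-2|t-s|}$, the Markov property gives
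\begin{equation}\label{eq:moment}
\E\prod_{(i,s)\in\pi}a_i(\sigma(s))=1[a(\tau(\infty))\equiv1]\,\exp\Big(\int_{\mathbb R}\sum_k\big(a_k(\tau(t))-1\big)dt\Big).
\end{equation}
Expanding the exponential shows that $\cZ(\cU)$ is the integral of \eqref{eq:moment} with respect to $\nu_{\cU}(d\pi)$. The right side of \eqref{eq:moment} is non-negative. It is also supermultiplicative under unions of point sets, because $ab-1\geq(a-1)+(b-1)$ for signs $a,b$. This proves the first item.

For the second item, we expand $\exp\int_{\cV}a$ in \eqref{eq:wired}. Each term is a sign, which stems from the fixed trajectories, times a product of one-spin amplitudes $\langle s'|e^{t_kX}Z\cdots Ze^{t_0X}|s\rangle$ with $s,s'=\pm1$. In the eigenbasis of $X$ all these matrices have non-negative entries, and $|s\rangle=(1,s)/\sqrt2$. The left side of \eqref{eq:wired} is therefore largest if all fixed spins equal $+1$. In that case it is the integral of \eqref{eq:moment} over those $\pi$ for which $\tau\equiv1$ outside $\cU$. This is at most $\cZ(\cU)$.

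Finally, the same expansion with flip rate $h$ on $\mathbb Z_N\times[0,T]$ yields
\[
\langle+|e^{-TH_N(J,h)}|+\rangle=\sum_{\tau:\,a(\tau)\equiv1}\langle\tau|e^{-TH_N(h,J)}|1,\dots,1\rangle .
\]
Since the ground states are positive, \eqref{eq:dual} follows by letting $T\to\infty$.
\end{proof}

\subsection{Persistence of disorder at the self-dual point}

For an integer $T\geq2$ let $\Lambda:=\mathbb Z_M\times\{0,\dots,T-1\}$. The path measure at $J=h=1$, with the flat vector as boundary condition at the times $0$ and $T$, is
\[
d\mu:=\frac1{\cZ(\Lambda)}\exp\Big(\int_\Lambda a\Big)\,d\mathbb P .
\]
The central estimate states that this boundary condition keeps the chain disordered for an exponentially long time.

\begin{proposition}\label{prop:persist}
For every $\eta>0$ there are $m_0$, $M_0$ and $c>0$ such that for all $m\geq m_0$, $N=mM$ with $M\geq M_0$, $T\geq2$ and $z\in\Lambda$:
\begin{equation}\label{eq:persist}
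\E_\mu\Big[\frac1m\int_{\{z\}}a\Big]\leq\eta+T^2e^{-cN}.
\end{equation}
\end{proposition}

The proof is completed in Subsection~\ref{sec:final}. The first term on the right accounts for small fluctuations and for droplets of the ordered phase. The second accounts for interfaces that wind around the ring. It cannot be omitted, since \eqref{eq:HF}, \eqref{eq:dual} and homogeneity imply
\begin{equation}\label{eq:half}
\langle a_0\rangle_{N,1,1}=\tfrac12e_N(1,1)\geq\tfrac12 .
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:gap}}

In both proofs we use that a normalized vector with positive components has overlap at least $2^{-N/2}$ with $|+\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=M$, and let $F_M(J)$ be the logarithm of \eqref{eq:FK} divided by $NT$. By the overlap bound, $F_M(J)\to e(J,1)-1$ as $M\to\infty$. The functions $F_M$ are convex, and Proposition~\ref{prop:persist} gives $\limsup_MF_M'(1)\leq\eta$. Hence
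\begin{equation}\label{eq:slope}
e(1,1)-e(J,1)\leq\eta\,(1-J)\qquad\text{for }0<J<1,
\end{equation}
which is the first bound in \eqref{eq:main}. Duality and homogeneity give $e(J,1)=Je(1/J,1)$, and thus
\[
\partial_J^+e(1,1)=e(1,1)-\partial_J^-e(1,1)\geq1-\eta .
\]
For $J<h=1$, convexity bounds $\langle a_0\rangle_{N,J,1}$ by $(e_N(1,1)-e_N(J,1))/(1-J)$. Together with \eqref{eq:slope} and $J\langle a_0\rangle+\langle X_0\rangle=e_N\geq1$, this proves \eqref{eq:main2}. The case $J>h$ follows from \eqref{eq:HF} and \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We apply Proposition~\ref{prop:persist} with $\eta=1/4$ and $T=\lfloor e^{cN/4}\rfloor$. The right side of \eqref{eq:persist} is then $1/4+o(1)$. With $H=H_N(1,1)$ we have
\[
\E_\mu[a_i(\sigma(t))]=\frac{\langle+|e^{-tH}a_i\,e^{-(T-t)H}|+\rangle}{\langle+|e^{-TH}|+\rangle}.
\]
Suppose that the gap in the symmetric sector is at least $4N/T$. For $T/4\leq t\leq3T/4$ this ratio then differs from $\langle a_0\rangle_{N,1,1}$ by $O(2^{N/2}e^{-N})$. For large $N$ this contradicts \eqref{eq:half}. The gap is therefore at most $4N/T\leq e^{-cN/5}$.
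\end{proof}

\section{Analysis of the path measure}

It remains to prove Proposition~\ref{prop:persist}. We first derive a deterministic inequality for two neighboring blocks. Its slack defines a cost for each cell, and cells of small cost turn out to belong to one of two phases. We then estimate the probability of contours of costly cells. Throughout, $C$ denotes absolute constants, which may change from line to line.

\subsection{A deterministic row-sum estimate}

Conjugating $-H_N(1,1)-N$ by a positive function $e^{\Psi}$ gives a matrix with row sums
\[
\sum_i\big(a_i(\sigma)-1+e^{\Psi(\sigma^i)-\Psi(\sigma)}\big),
\]
where $\sigma^i$ is $\sigma$ with the spin $i$ flipped. These sums control the semigroup applied to the flat vector. It suffices to estimate them on average over the neighbors $\sigma^i$, as Manai and Warzel \cite{MW25} do in their $\ell^1$-bound for resolvents on the Hamming cube. Here we need a weight $\Psi$ that makes most flips unfavorable wherever the $a_i$ have a non-zero local mean.

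A flip reverses the signs of an interval of the $a_i$. At the end points of this interval it destroys local alignment, unless the means on the two sides were different. The latter can happen on any given length scale, but for most end points it happens on few scales. This is the idea behind the next lemma. For $f\in[-1,1]^m$, we write $f^{(j)}$ for $f$ with the signs of its first $j$ entries reversed.

\begin{lemma}\label{lem:G}
Let $\eps\in(0,1)$ and let $m$ be large enough, depending on $\eps$. There are an even function $G$ and non-negative functions $p_j,d_j,q_j,\beta_j$, $1\leq j\leq m$, on $[-1,1]^m$ such that $p_j+d_j+q_j=1$, $|G|\leq\eps m$, and for all $f$:
\begin{gather}
\Big|\sum_{j\in I}(f_j-p_j+d_j)\Big|\leq\eps m\quad\text{for all intervals }I\subset\{1,\dots,m\},\label{eq:Ga}\\
e^{G(f^{(j)})-G(f)}\leq q_j+\beta_j,\qquad\frac1m\sum_j\beta_j^2\leq\eps^2.\label{eq:Gb}
\end{gather}
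\end{lemma}

\begin{proof}
Extend $f$ by zero to $\mathbb Z$. Put $\lambda:=4/\eps^2$ and $\ell:=\lfloor\frac14\log_2m\rfloor$, and let $\operatorname{av}$ denote the average over the $\ell$ values $\alpha=2^{-k}$, $\ell<k\leq2\ell$. These lie between $m^{-1/2}$ and $m^{-1/4}$. Define
\[
G(f):=\lambda\operatorname{av}\Big[\alpha^2\sum_{k<l}(1-\alpha)^{l-k-1}f_kf_l\Big],
\]
so that $|G|\leq\lambda m^{3/4}$. In terms of the one-sided means
\[
f_\alpha^-(j):=\alpha\sum_{k\leq j}(1-\alpha)^{j-k}f_k,\qquad f_\alpha^+(j):=\alpha\sum_{l>j}(1-\alpha)^{l-j-1}f_l,
\]
we set $s_j:=\frac12\operatorname{av}[f_\alpha^-(j)+f_\alpha^+(j)]$ and $E_j:=\frac14\operatorname{av}[(f_\alpha^-(j)-f_\alpha^+(j))^2]\in[0,1]$. By Jensen's inequality,
\[
G(f^{(j)})-G(f)=-2\lambda\operatorname{av}[f_\alpha^-(j)f_\alpha^+(j)]\leq-2\lambda s_j^2+2\lambda E_j .
\]
The map $f\mapsto(f_\alpha^--f_\alpha^+)/2$ is a convolution. At frequency $\vartheta$, and with $y=|1-e^{i\vartheta}|$, its Fourier multiplier has modulus
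\[
\frac{\alpha(1-\alpha/2)\,y}{\alpha^2+(1-\alpha)y^2}\leq2\min\Big\{\frac y\alpha,\frac\alpha y\Big\}.
\]
The sum of the squares of these numbers over dyadic $\alpha$ is at most $11$. Plancherel's identity thus gives $\sum_jE_j\leq11m/\ell$.

We now choose
\[
q_j:=e^{-2\lambda s_j^2},\quad p_j:=(1-q_j)\frac{1+s_j}2,\quad d_j:=(1-q_j)\frac{1-s_j}2,\quad\beta_j:=e^{2\lambda E_j}-1\leq e^{2\lambda}E_j .
\]
Then \eqref{eq:Gb} holds once $11e^{4\lambda}/\ell\leq\eps^2$. Next, $|s_j-p_j+d_j|=q_j|s_j|\leq\lambda^{-1/2}=\eps/2$. Finally, $s$ is the convolution of $f$ with a probability distribution whose first absolute moment is at most $\sqrt m$. Hence $|\sum_{j\in I}(f_j-s_j)|\leq2\sqrt m$, and \eqref{eq:Ga} follows.
\end{proof}

From now on $m\geq1/\eps$ is large enough for Lemma~\ref{lem:G}. We fix
\[
\rho:=\tfrac1{64},\quad\theta_1:=\tfrac1{10},\quad\theta_2:=\tfrac1{200},\qquad \chi(v):=\max\{1-v/\rho,0\},\quad\varphi(v):=\int_0^v\chi .
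\]
The maximum of $\varphi$ is $\varphi_*:=\rho/2$, and
\begin{equation}\label{eq:phi}
\tfrac12\min\{v,\rho\}\leq\varphi(v)\leq v,\qquad\varphi_*-\varphi(v)=\tfrac\rho2\chi(v)^2 .
\end{equation}
For a block $x$ let $\mathbf a_x:=(a_i)_{i\in I_x}$ and
\[
A_x:=\frac1m\sum_{i\in I_x}a_i,\qquad v_x:=\frac1m\big|\{i\in I_x:\sigma_i\neq\sigma_{i+m}\}\big|,\qquad\chi_x:=\chi(v_x).
\]
Since $\sigma_i\sigma_{i+m}=a_ia_{i+1}$, we have
\begin{equation}\label{eq:vA}
v_x\leq1-A_x+1/m .
\end{equation}
The weight of the block is
\begin{equation}
\Psi_x:=G(\mathbf a_x)+\theta_1A_x-\theta_2\,m\,\varphi(v_x).
\end{equation}
It depends only on the spins in $I_x\cup I_{x+1}$. Its second term will produce a cost for interfaces in space, and its third term one for interfaces in time. To a spin $i\in I_x$ we assign the rate
\begin{equation}\label{eq:rate}
\omega_i(\sigma):=\prod_{y\in\{x-1,x\}}\exp\Big(\Psi_y(\sigma^i)-\Psi_y(\sigma)+\frac{\theta_2}2\chi_y(\sigma)\Big).
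\end{equation}

For fixed $x$, we evaluate the functions of Lemma~\ref{lem:G} at $\mathbf a_x$, and mark their values at $\mathbf a_{x-1}$ by a prime. We set
\[
U:=\frac1m\sum_jq_jq_j',\qquad R:=\frac1m\sum_j\big(q_j+q_j'-2q_jq_j'\big),\qquad D:=\frac1m\sum_j(d_j+d_j'),
\]
and
\begin{equation}\label{eq:kappa}
\kappa_x:=D+R+U(1-U)+(\chi_x+\chi_{x-1})U\geq0 .
\end{equation}

\begin{proposition}\label{prop:row}
With $c_1:=1/1600$, every configuration satisfies
\begin{equation}\label{eq:row}
\frac{A_x+A_{x-1}}2-1+\frac1m\sum_{i\in I_x}\omega_i\leq-c_1\kappa_x+C\eps .
\end{equation}
If for one or both $y\in\{x-1,x\}$ we omit the factor $y$ in \eqref{eq:rate} and replace $A_y$ by zero, the left side is still at most $C\eps$.
\end{proposition}

\begin{proof}
Let $i=xm+j$. Flipping $\sigma_i$ reverses the first $j$ entries of $\mathbf a_x$ and the last $m-j$ entries of $\mathbf a_{x-1}$. As $G$ is even, the two $G$-terms contribute a factor of at most $(q_j+\beta_j)(q_j'+\beta_j')$ to $\omega_i$. Let
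\[
\bar p_j:=\frac1m\Big(\sum_{k\leq j}p_k+\sum_{k>j}p_k'\Big),
\]
and define $\bar d_j$ in the same way. By \eqref{eq:Ga}, the sum $A_x+A_{x-1}$ changes by $2(\bar d_j-\bar p_j)$, up to an error $C\eps$. The quantities $m\varphi(v_x)$ and $m\varphi(v_{x-1})$ change by $\chi_x\sigma_i\sigma_{i+m}$ and $\chi_{x-1}\sigma_{i-m}\sigma_i$, up to $C/m$. Therefore
\[
\omega_i\leq(q_j+\beta_j)(q_j'+\beta_j')\,e^{y_j^+-y_j^-+C\eps},
\]
where
\begin{align*}
y_j^+&:=2\theta_1\bar d_j+2\theta_2\big(\chi_x1[\sigma_i\neq\sigma_{i+m}]+\chi_{x-1}1[\sigma_{i-m}\neq\sigma_i]\big),\\
y_j^-&:=2\theta_1\bar p_j+\tfrac12\theta_2(\chi_x+\chi_{x-1}).
\end{align*}
Both numbers lie in $[0,1]$, so that $e^{y_j^+-y_j^-}\leq1+2y_j^+-y_j^-/2$. By \eqref{eq:Gb} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:row1}
\frac1m\sum_{i\in I_x}\omega_i\leq U+\frac1m\sum_jq_jq_j'\Big(2y_j^+-\frac{y_j^-}2\Big)+C\eps .
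\end{equation}

Let $Q,Q'$ be the means of $q_j,q_j'$. They lie in $[U,U+R]$, and $Q+Q'=2U+R$. By \eqref{eq:Ga},
\begin{equation}\label{eq:row2}
\frac{A_x+A_{x-1}}2-1\leq-U-\frac R2-D+\eps .
\end{equation}
Clearly $\bar d_j\leq D$. The mean of $p_k$ is at least $1-U-R-D$. Since $|q-q'|\leq q+q'-2qq'$ on $[0,1]^2$, the mean of $|p_k-p_k'|$ is at most $R+D$. Hence
\[
\bar p_j\geq1-U-2(R+D).
\]
Moreover, $\chi_y$ vanishes unless $v_y\leq\rho$. The indicator functions in $y_j^+$ thus contribute at most $4\theta_2(\chi_x+\chi_{x-1})\min\{U,\rho\}$ to \eqref{eq:row1}. Distinguishing the cases $U\geq\frac12$ and $U<\frac12$, one finds
\[
4\min\{U,\rho\}\leq U/8+8U(1-U).
\]
Adding \eqref{eq:row1} and \eqref{eq:row2}, we conclude that the left side of \eqref{eq:row} is at most
\[
-(1-6\theta_1)D-\big(\tfrac12-2\theta_1\big)R-(\theta_1-16\theta_2)U(1-U)-\tfrac18\theta_2(\chi_x+\chi_{x-1})U+C\eps .
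\]
This proves \eqref{eq:row}. The last assertion follows from the same computation, with $\mathbf a_y$ replaced by the zero vector and $\chi_y$ by zero.
\end{proof}

\subsection{Ordered and disordered cells}

We now evaluate these quantities along a trajectory. The \emph{cost} of a cell $z=(x,n)\in\Lambda$ is
\begin{equation}\label{eq:cost}
\cC(z):=\int_n^{n+1}\kappa_x(t)\,dt+\frac1m\sum_t\chi_x(t-)+b(z).
\end{equation}
The sum runs over the times $t\in[n,n+1)$ at which a spin in $I_x\cup I_{x+1}$ flips. The boundary term $b(z)$ equals $\varphi_*-\varphi(v_x(0))$ if $n=0$, it equals $\varphi_*-\varphi(v_x(T))$ if $n=T-1$, and it vanishes otherwise. Cells outside $\Lambda$ have cost zero, and $\cC(\cU):=\sum_{z\in\cU}\cC(z)$.

Given $\delta\geq\eps$, we call $z$ \emph{good} if $\cC(z)\leq\delta$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:type}
If $\delta$ is smaller than an absolute constant, each good cell can be given a type, \emph{ordered} or \emph{disordered}, with the following properties.
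\begin{enumerate}
\item Good cells that share a side have the same type. Ordered cells occur only in the rows $1\leq n\leq T-2$.
\item If $z=(x,n)$ is ordered, then $v_x\leq C(\cC(z)+\eps)$ throughout $[n,n+1]$. During this time there are at most $2m\,\cC(z)$ flips in $I_x\cup I_{x+1}$.
\item If $z=(x,n)\in\Lambda$ is disordered, then $\varphi_*-\varphi(v_x)\leq C(\cC(z)+\eps)$ throughout $[n,n+1]$, and $\int_n^{n+1}|A_x|\,dt\leq C(\cC(z)+\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At any time and for $y\in\{x-1,x\}$, the relations \eqref{eq:Ga}, \eqref{eq:phi}, \eqref{eq:vA} and \eqref{eq:kappa} imply
\begin{equation}\label{eq:dich}
\begin{aligned}
&\varphi(v_y)\leq v_y\leq5\kappa_x+2\eps&&\text{if }U\leq\tfrac12,\\
&|A_y|\leq2\kappa_x+\eps\quad\text{and}\quad\varphi_*-\varphi(v_y)\leq\kappa_x&&\text{if }U>\tfrac12 .
\end{aligned}
\end{equation}
When $v_x$ moves from one value to another, it crosses each intermediate step of size $1/m$ at least once. As $\chi$ is Lipschitz continuous, the sum in \eqref{eq:cost} bounds the oscillation of $\varphi(v_x)$ on $[n,n+1]$ by $\cC(z)+C/m$.

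Let $z\in\Lambda$ be good, and pick a time $t_0\in[n,n+1)$ with $\kappa_x(t_0)\leq\cC(z)$. By \eqref{eq:dich}, $\varphi(v_x)$ stays within $C(\cC(z)+\eps)\leq\varphi_*/4$ of either $0$ or $\varphi_*$. We call $z$ ordered in the first case and disordered in the second. Cells outside $\Lambda$ are declared disordered.

Vertical neighbors in $\Lambda$ share a value of $v_x$. For the horizontal neighbors $z^-$ and $z$, we use \eqref{eq:dich} at the time $t_0$ for both values of $y$. Good cells in the first and last row of $\Lambda$ are disordered because $b(z)\leq\delta$. This proves the first item.

In an ordered cell, \eqref{eq:phi} gives $v_x\leq2\varphi(v_x)$ and $\chi_x\geq1/2$, which proves the second item. In a disordered cell, \eqref{eq:dich} gives $5\kappa_x+2\eps\geq3\varphi_*/4$ whenever $U\leq1/2$. Hence $|A_x|\leq C(\kappa_x+\eps)$ at all times, which proves the third.
\end{proof}

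\subsection{The Peierls estimate}

We use the $\ell^\infty$-distance on the cylinder, and call cells \emph{adjacent} if they have distance one. Connectedness refers to this relation. The \emph{boundary} of a set consists of its cells that are adjacent to its complement. For a set $\gamma$ we write $\gamma^r$ for the set of cells within distance $r$ of $\gamma$. By Lemma~\ref{lem:type}, the type is constant on every connected set that keeps a distance of at least two from the bad cells.

Let $L$ be a large integer and $K:=L^4$. Consider a non-empty set $\gamma\subset\Lambda$ such that $\gamma^{4K}$ has at most two connected components. Let $\Omega_\gamma$ be the event that
\begin{itemize}
\item all cells of $\gamma$ are bad, and all cells of $\gamma^{6K}\setminus\gamma$ are good;
\item in each component of the complement of $\gamma^{4K}$, all boundary cells have the same type, and this type is disordered if the component is unbounded.
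\end{itemize}

\begin{lemma}\label{lem:peierls}
For every sufficiently small $\delta>0$ there are $L$, $\eps$, $m_0$ and $M_0$ such that for all $m\geq m_0$, $M\geq M_0$, $T\geq2$ and all $\gamma$ as above:
\begin{equation}\label{eq:peierls}
\mu(\Omega_\gamma)\leq e^{-c_2m|\gamma|},\qquad c_2:=c_1\delta/10 .
\end{equation}
\end{lemma}

\begin{proof}
The parameters are chosen at the end of the proof, in the order $L$, $M_0$, $\eps$, $m_0$.

\medskip
\emph{Step 1: A cheap layer around $\gamma$.}
On $\Omega_\gamma$ there is a radius $r=4K+jL$, $0\leq j<L^3$, with
\begin{equation}\label{eq:cheap}
\cC(\gamma^{r+L}\setminus\gamma^r)\leq L^{-2}\,\cC(\gamma^r).
\end{equation}
Otherwise $\cC(\gamma^{5K})\geq(1+L^{-2})^{L^3}\cC(\gamma^{4K})\geq2^L\cC(\gamma^{4K})$. On the other hand, $\cC(\gamma^{4K})\geq\delta|\gamma|$, and the remaining cells of $\gamma^{5K}$ are good. Hence $\cC(\gamma^{5K})\leq CK^2\cC(\gamma^{4K})$, a contradiction for large $L$.

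We call a component of the complement of $\gamma^r$ a \emph{domain} if it has at least $M_0$ cells. The \emph{depth} of a cell $z$ in a domain is $\operatorname{dist}(z,\gamma)-r$. All other cells have depth zero. Adjacent cells differ in depth by at most one. Let $\cR$ be the layer of cells with depth in $[1,L]$.

Moving from a cell of $\cR$ towards $\gamma$, one reaches distance $4K+1$ without a change of type. On $\Omega_\gamma$, all cells of $\cR$ in a given domain therefore have the same type, which we assign to the domain. Ordered domains are bounded. Their highest and lowest cells have depth one, so these domains lie in the rows $1,\dots,T-2$.

We fix $r$ and a possible assignment of types, and estimate the probability of the part $\Omega'$ of $\Omega_\gamma$ on which they occur and \eqref{eq:cheap} holds. The following sets are then deterministic:
\begin{align*}
\cK&:=\{z\in\Lambda:\text{depth}\leq1\},&\cS&:=\{z:\text{depth}\leq2\},\\
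\cV_o&:=\{z\text{ in ordered domains}:\text{depth}\geq2\},&\cU_o&:=\cV_o\setminus\cS,\\
\cU_d&:=\{z\in\Lambda\text{ in disordered domains}:\text{depth}>L\}.
\end{align*}
We write $\cS_o$ for the part of $\cS$ in ordered domains. Every component of the complement of $\gamma^r$ contains a cell of $\gamma^{r+1}$. Consequently,
\begin{equation}\label{eq:sizes}
|\cR|\leq CK^2|\gamma|,\qquad|\cS|\leq CM_0K^2|\gamma| .
\end{equation}

\medskip
\emph{Step 2: A change of measure near $\gamma$.}
For a spin $i\in I_x$ at a time in $[n,n+1)$, we define a rate $\tilde\omega_i$ by keeping only those factors $y$ in \eqref{eq:rate} for which $(y,n)\in\cK$. If $(x,n)\in\cS_o$, we multiply the result by $e^{-L}$. This rate equals one outside $\cS\cap\Lambda$, and it depends only on the spins in $\cS$. Let $\bar\omega(z)$ be its space-time average over the cell $z$, and let
\[
Y:=\exp\Big(\Sigma-m\sum_{z\in\cS}(\bar\omega(z)-1)\Big),\qquad\Sigma:=\sum_{\text{flips }(i,t)\text{ in }\cS}\ln\tilde\omega_i(t-),
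\]
be the corresponding likelihood ratio.

Put $g(z):=m^{-1}\int_{\{z\}}a$ on $\cK$, $g:=1$ on $\cV_o$, and $g:=0$ elsewhere. The mean $(g(z)+g(z^-))/2$ equals one on $\cU_o$ and vanishes outside $\cS\cup\cU_o$. This gives the identity
\begin{equation}\label{eq:split}
\int_\Lambda a=\int_{\cU_d}a+\int_{\cV_o}(a-1)+m|\cU_o|+\ln Y+S_1+S_2-\Sigma .
\end{equation}
Here $S_1$ is the integral of $a$ over the cells of $\Lambda$ in disordered domains with depth in $[2,L]$, and
\[
S_2:=m\sum_{z\in\cS}\Big(\frac{g(z)+g(z^-)}2-1+\bar\omega(z)\Big).
\]

We estimate the last three terms of \eqref{eq:split} on $\Omega'$, abbreviating $\Theta:=\cC(\cR)+\eps(|\cR|+|\cS|)$. Lemma~\ref{lem:type} gives $S_1\leq Cm\Theta$. For $z\in\cS\setminus\cS_o$, neither $z$ nor $z^-$ belongs to $\cV_o$, and Proposition~\ref{prop:row} applies to the summand in $S_2$. If $z\in\gamma^r\cap\Lambda$, both cells belong to $\cK$, and we obtain the full bound \eqref{eq:row}. For $z\in\cS_o$, we use $g\leq1$ and $\bar\omega(z)\leq Ce^{-L}$, which also follows from Proposition~\ref{prop:row}. Hence
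\begin{equation}\label{eq:S2}
S_2\leq-c_1m\sum_{(x,n)\in\gamma^r\cap\Lambda}\int_n^{n+1}\kappa_x\,dt+Cm\big(\Theta+e^{-L}|\cR|\big).
\end{equation}

The sum $\Sigma$ consists of three parts. The factors $e^{-L}$ contribute at least $-2Lm\,\cC(\cR)$, by Lemma~\ref{lem:type}. The terms $\theta_2\chi_y/2$ contribute $\theta_2m/2$ times the middle term of \eqref{eq:cost}, summed over $\cK$. Finally, the increments of $\Psi_x$ telescope on each maximal time interval $[s,t]$ during which the column $x$ belongs to $\cK$. Their sum is at least
\[
-C\eps m|\cK|-\theta_2m\Phi,\qquad\Phi:=\sum_x\sum_{[s,t]}\big(\varphi(v_x(t))-\varphi(v_x(s))\big).
\]

The individual terms of $\Phi$ need not be small, but their main parts cancel. To see this, we give an end point the label $\varphi_*$ if it is at time $0$ or $T$. Every other end point belongs to a cell of depth one. We label it $0$ if this cell is ordered, and $\varphi_*$ if it is disordered. The gap between two consecutive intervals in a column lies in a single domain, so the end points facing it have the same label. The lowest and the highest end point in a column have the label $\varphi_*$, because ordered domains do not reach the first or last row of $\Lambda$. The labels thus cancel in $\Phi$. Estimating the deviations from them by Lemma~\ref{lem:type}, we find
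\[
\Phi\leq C\Theta-\sum_{z\in\cK}b(z)+2\sum_{(x,0)\in\cK}b(x,0).
\]
Since $c_1\leq\theta_2/2$, all three parts of the cost \eqref{eq:cost} now appear with a negative sign, and
\begin{equation}\label{eq:pathwise}
S_1+S_2-\Sigma\leq-c_1m\,\cC(\gamma^r)+Cm\big(L\Theta+e^{-L}|\cR|\big)+\ln Y_0 ,
\end{equation}
where $Y_0:=\exp\big(2\theta_2m\sum_{(x,0)\in\cK}b(x,0)\big)$ depends only on $\sigma(0)$.

Under $\mathbb P$, any proper subfamily of the $v_x(0)$ is independent. Moreover, $b(x,0)\leq\varphi_*$, and it vanishes unless $v_x(0)<\rho$. The latter event has probability at most $e^{-m/4}$ by Hoeffding's inequality. Splitting the blocks into two groups and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:Y0}
\E Y_0\leq2^{|\cK|}.
\end{equation}

\medskip
\emph{Step 3: The entropy of the ordered boundary values.}
For $z=(x,n)\in\cS_o$, let $\xi_z\in\{-1,1\}^m$ be the configuration of $I_x$ at time $n$. On $\Omega'$, Lemma~\ref{lem:type} shows that adjacent cells $z,z'\in\cS_o$ carry configurations at Hamming distance at most $Cm(\cC(z)+\cC(z')+\eps)$. We choose a spanning tree in each component of $\cS_o$, and let $\Xi(\xi)$ be the sum of the Hamming distances over all their edges. Then $\Xi\leq Cm\Theta$ on $\Omega'$. If $\cS_o$ has $k$ components, then
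\begin{equation}\label{eq:entropy}
\sum_\xi e^{-L\Xi(\xi)}\leq2^{mk}(1+e^{-L})^{m|\cR|}.
\end{equation}

To bound $k$, note that $\gamma^r$ has at most two components. By Lemma~\ref{lem:boundary}, each domain therefore contains at most two components of $\cS_o$. Furthermore, a bounded domain has at least $\sqrt{M_0}$ cells of depth one. Indeed, there is one in each column that it meets. If it meets fewer than $\sqrt{M_0}\leq M$ columns, it meets at least $\sqrt{M_0}$ rows, and there is one in each of these. Hence
\begin{equation}\label{eq:k}
k\leq2|\cR|/\sqrt{M_0}.
\end{equation}

Let $\zeta$ denote the values with which the spins leave $\cU_o$. They form a subfamily of $\xi$. Let $w(\zeta)$ be the maximum of $e^{-L\Xi(\xi)}$ over all $\xi$ that extend $\zeta$. Then $\sum_\zeta w(\zeta)$ is bounded by \eqref{eq:entropy}, and $1\leq e^{CLm\Theta}w(\zeta)$ on $\Omega'$.

We combine this with \eqref{eq:split} and \eqref{eq:pathwise}. For large $L$, the bound \eqref{eq:cheap} gives $CL\,\cC(\cR)\leq\frac12c_1\cC(\gamma^r)$. Since $\cC(\gamma^r)\geq\delta|\gamma|$, we arrive at
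\begin{equation}\label{eq:pathwise2}
1_{\Omega'}\exp\Big(\int_\Lambda a\Big)\leq e^{-m\Gamma}\,F\,\exp\Big(\int_{\cU_d}a\Big),
\end{equation}
where
\begin{align*}
\Gamma&:=\tfrac12c_1\delta|\gamma|-CL\eps(|\cR|+|\cS|)-Ce^{-L}|\cR|,\\
F&:=w(\zeta)\,Y_0\,Y\,e^{m|\cU_o|}\exp\Big(\int_{\cV_o}(a-1)\Big).
\end{align*}

\medskip
\emph{Step 4: Integration.}
The function $F$ depends only on the spins in $\cS\cup\cU_o$. The last factor in \eqref{eq:pathwise2} depends only on spins at depth at least $L$ in disordered domains. Along the time line of any spin, these two regions are separated by gaps of length at least $L-3$. Each gap passes through $\cR$, so there are at most $Cm|\cR|$ of them in total. By Lemma~\ref{lem:mix},
\begin{equation}\label{eq:decouple}
\E\Big[F\exp\Big(\int_{\cU_d}a\Big)\Big]\leq\exp\big(Ce^{-L}m|\cR|\big)\,\E[F]\,\cZ(\cU_d).
\end{equation}

To estimate $\E[F]$, we sum over the values of $\zeta$. For fixed $\zeta$, the trajectories outside $\cU_o$ are determined by $\sigma(0)$ and the flips outside $\cU_o$, with each spin restarted from $\zeta$ when it leaves $\cU_o$. We first integrate over the compatible flips in $\cU_o$, on which $Y_0Y$ does not depend. The factor $e^{m|\cU_o|}$ turns their law into $\nu_{\cU_o}$. By \eqref{eq:wired}, this integral is at most $\cZ(\cU_o)$.

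The remaining flips are independent Poisson processes of rate one, and the rates $\tilde\omega_i(t-)$ are bounded and predictable. Thus $Y$ is the final value of an exponential martingale, and its conditional expectation given $\sigma(0)$ is one. With \eqref{eq:Y0} and \eqref{eq:entropy} we obtain
\begin{equation}\label{eq:EF}
\E[F]\leq2^{|\cK|}\,2^{mk}(1+e^{-L})^{m|\cR|}\,\cZ(\cU_o).
\end{equation}

The sets $\cU_o$ and $\cU_d$ are disjoint subsets of $\Lambda$. Lemma~\ref{lem:dual} therefore gives $\cZ(\cU_o)\cZ(\cU_d)\leq\cZ(\Lambda)$. There are at most $2^{CK^2|\gamma|}$ choices for $r$ and the types. Summing over them and using \eqref{eq:sizes} and \eqref{eq:k}--\eqref{eq:EF}, we conclude that
\[
\frac{\ln\mu(\Omega_\gamma)}{m|\gamma|}\leq-\frac{c_1\delta}2+CK^2\Big(e^{-L}+\frac1{\sqrt{M_0}}+LM_0\eps+\frac{M_0}m\Big).
\]
Recall that $K=L^4$. We choose successively $L$ large, $M_0$ large, $\eps\leq\delta$ small and $m_0$ large, so that each of the four error terms is at most $c_1\delta/10$. This proves \eqref{eq:peierls}.
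\end{proof}

\subsection{Proof of Proposition~\ref{prop:persist}}\label{sec:final}

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
Let $\delta$ be small, and take the other parameters from Lemma~\ref{lem:peierls}. Let $B\subset\Lambda$ be the set of bad cells. A \emph{contour} is the set $\gamma$ of bad cells in a connected component of $B^{4K}$; that component is then $\gamma^{4K}$. Distinct contours are at distance greater than $8K$, so any union of contours satisfies the first condition in the definition of $\Omega_\gamma$. For a single contour $\gamma$, each component of the complement of $\gamma^{4K}$ has a connected boundary by Lemma~\ref{lem:boundary}, and hence a well-defined type.

Let $\cO_+$ and $\cO_-$ be the components of the complement of $B^{4K}$ that contain the distant future and the distant past. They consist of disordered cells. Suppose that $z$ is bad or ordered. We distinguish two cases.

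\medskip
\emph{Case 1: $\cO_+=\cO_-$.} The cell $z$ lies in a finite component of the complement of $\cO_+$. The boundary of this component is connected and contained in $B^{4K}$, so it lies in $\gamma^{4K}$ for a single contour $\gamma$. The complement of $\gamma^{4K}$ has only one unbounded component. It contains $\cO_+$, which is adjacent to $\gamma^{4K}$, so it is disordered. Thus $\Omega_\gamma$ occurs. Moreover, $\gamma^{4K}$ contains $z$ or separates it from infinity. Hence $\gamma$ has a cell within distance $CK^2|\gamma|$ of $z$.

\medskip
\emph{Case 2: $\cO_+\neq\cO_-$.} We apply the same argument to the component of the complement of $\cO_\pm$ that contains $\cO_\mp$. This yields contours $\gamma_\pm$ such that $\gamma_\pm^{4K}$ is adjacent to $\cO_\pm$ and separates $\cO_+$ from $\cO_-$. Both sets meet every column, so that $|\gamma_\pm|\geq M/(9K)$.

The complement of $\gamma_+^{4K}$ has an upper and a lower unbounded component, and the upper one is disordered. If the lower one is disordered as well, then $\Omega_{\gamma_+}$ occurs. Likewise, $\Omega_{\gamma_-}$ occurs if the upper component for $\gamma_-$ is disordered.

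Otherwise $\gamma_+\neq\gamma_-$, and each of the two sets $\gamma_\pm^{4K}$ lies in the ordered unbounded component of the complement of the other. Let $\gamma=\gamma_+\cup\gamma_-$, and consider a component of the complement of $\gamma^{4K}$. If it is adjacent to both sets, it lies in both of these ordered components. It is then bounded, and all its boundary cells are ordered. If it is adjacent to only one of the sets, it is one of the other components of the complement of that set. It then has a single type, which is disordered if it is unbounded. Thus $\Omega_\gamma$ occurs.

\medskip
A contour is connected by steps of length at most $8K+1$. The number of possible contours with $n$ cells that contain a given cell is therefore at most $(CK^2)^n$. With a constant $C_K$ that depends only on $K$, Lemma~\ref{lem:peierls} yields
\begin{align*}
\mu(z\text{ is bad or ordered})&\leq\sum_{n\geq1}C_K^ne^{-c_2mn}+(MT)^2\sum_{n\geq M/(9K)}C_K^ne^{-c_2mn}\\
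&\leq e^{-c_2m/2}+T^2e^{-c_2N/(20K)}
\end{align*}
for all large $m$. If $z$ is disordered, then $m^{-1}\int_{\{z\}}a\leq C\delta$ by Lemma~\ref{lem:type}. Choosing first $\delta$ small and then $m_0$ large, so that $C\delta+e^{-c_2m/2}\leq\eta$, we obtain \eqref{eq:persist}.
\end{proof}

\appendix

\section{Auxiliary results}

This appendix contains two standard facts used above. The first concerns connectedness on the cylinder $\mathbb Z_M\times\mathbb Z$, $M\geq4$. Its proof is the cycle-space argument of Tim\'ar \cite{Ti13}.

\begin{lemma}\label{lem:boundary}
Let $\cV$ be a component of the complement of a set $\cU$, and suppose that the boundary of $\cV$ is finite. If $\cU$ is connected, so is this boundary. If $\cU$ is finite and has two components, the boundary has at most two components.
\end{lemma}

\begin{proof}
Let $\cU$ be connected. Then both $\cV$ and its complement are connected. Suppose that the boundary splits into two non-empty parts that are not adjacent. This splits the edges leaving $\cV$ into two sets $E_1,E_2$, and there is a cycle that uses exactly one edge of each. Every triangle uses an even number of edges of $E_1$, since its vertices in $\cV$ are mutually adjacent. A distant row of the cylinder uses none. The triangles and this row generate all cycles modulo two, which is a contradiction.

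If $\cU$ has two components $\cU_1,\cU_2$, let $\cV_j\supset\cV$ be the corresponding component of the complement of $\cU_j$. Its boundary is connected and disjoint from $\cU$. It is therefore either contained in $\cV$ or disjoint from $\cV$. The boundary of $\cV$ is the union of those that are contained in $\cV$.
\end{proof}

The second fact is a decoupling inequality for independent spin flips.

\begin{lemma}\label{lem:mix}
Let $F_1,F_2\geq0$ depend on the spins in two disjoint space-time regions. Suppose that along the time line of each spin these regions are at distance at least $s\geq1$, and that they alternate at most $n$ times, summed over all spins. Then
\[
\E[F_1F_2]\leq\exp(Cne^{-2s})\,\E[F_1]\,\E[F_2].
\]
\end{lemma}

\begin{proof}
On each time line, group the two regions into consecutive pieces that belong alternately to the first and to the second. The transition probabilities across a gap lie between $(1-e^{-2s})/2$ and $(1+e^{-2s})/2$. Relative to the law under which all pieces are independent, the joint law thus has density at most $(1+e^{-2s})^n$. The law of each single region has density at least $(1-e^{-2s})^n$. Comparing these densities gives the claim.
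\end{proof}

\end{document}
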